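# The linear case of the generalized Turán problem: a complete characterization and a gap theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{ex}(n,H,F)$ be the maximum number of copies of $H$ in an $F$-free graph on $n$ vertices. We characterize all pairs $(H,F)$ with $\mathrm{ex}(n,H,F)=O(n)$, by a decidable condition. We also prove that, for every pair, either $\mathrm{ex}(n,H,F)=cn+o(n)$ for some $c\ge0$, or $\mathrm{ex}(n,H,F)=\Omega(n^{1+\varepsilon})$ for some $\varepsilon>0$. Both results hold for uniform hypergraphs and finite forbidden families. The main tool is an explicit construction of finite groups of polynomial order with no short cycles of cosets.

## 1. Introduction

A basic fact of extremal graph theory is that $\mathrm{ex}(n,F)=O(n)$ if $F$ is a forest, and $\mathrm{ex}(n,F)=\Omega(n^{1+\varepsilon})$ otherwise. The second statement follows from Erdős's graphs of large girth [5].

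Alon and Shikhelman [1] began the study of the corresponding question for $\mathrm{ex}(n,H,F)$. The main known cases are the following; see the survey [10] for others.

* For $H=K_3$, the function is $O(n)$ exactly when $F$ is a subgraph of an extended friendship graph [1]. When $F$ is a friendship graph, Zhu, Chen, Gerbner, Győri and Hama Karim [15] found its exact value for large $n$.
* Gerbner and Palmer [9] characterized the linear case when $H$ is a cycle.
* If $F$ is a tree, the order of magnitude is an integer power of $n$, by Letzter [12], extending [1]. English and Spiro [4] obtained general dichotomies when $H$ is a tree.
* Gerbner and Methuku characterized the pairs with $\mathrm{ex}(n,H,F)=O(1)$ and showed that all other pairs give $\Omega(n)$; see [10, Section 2.1].

To our knowledge, no characterization of the linear case was known even for $H=K_4$, and orders of growth such as $n\log n$ had not been excluded in general. We settle both questions for all $H$ and $F$.

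### Definitions

Fix $k\ge2$. Throughout, a *graph* is a finite $k$-uniform hypergraph; the reader may take $k=2$. Auxiliary trees, forests and intersection graphs are ordinary graphs.

Let $\mathcal N(H,G)$ be the number of copies of $H$ in $G$. Let $\mathcal F$ be a finite nonempty family of graphs, each with at least one edge. Then $\mathrm{ex}(n,H,\mathcal F)$ is the maximum of $\mathcal N(H,G)$ over $n$-vertex graphs $G$ containing no member of $\mathcal F$.

Let $\mathcal A$ be a nonempty family of **proper** subsets of $V(H)$. Take a finite tree $T$ and label each edge $st$ by a set $A_{st}\in\mathcal A$. Take a copy $H_t$ of $H$ for each node $t$, and identify the copies of $v$ in $H_s$ and $H_t$ whenever $v\in A_{st}$. The resulting graph is an *$(H,\mathcal A)$-tree*. Its vertices arising from $v\in V(H)$ have *type* $v$.

A graph is *$\mathcal A$-treelike* if it is isomorphic to a subgraph of an $(H,\mathcal A)$-tree. We call $\mathcal A$ a *cover* if its union is $V(H)$.

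### Results

**Theorem 1.** *Let $H$ have $h$ vertices, and let every member of $\mathcal F$ have at most $N$ vertices, where $N\ge3$.*

*(a) If for every cover $\mathcal A$ some member of $\mathcal F$ is $\mathcal A$-treelike, then $\mathrm{ex}(n,H,\mathcal F)=cn+o(n)$ for some constant $c\ge0$.*

*(b) Otherwise $\mathrm{ex}(n,H,\mathcal F)=\Omega(n^{1+\varepsilon})$, where $\varepsilon=(8h)^{-N^{h-1}}$.*

*There is an algorithm which, given $H$ and $\mathcal F$, decides which case holds.*

For $H=K_2$, the criterion says that $\mathcal F$ contains a forest.

For $H=K_3$ there are three minimal covers up to symmetry. The cover $\{1\},\{2\},\{3\}$ forces every cycle of $F$ to be a triangle. The cover $\{1,2\},\{1,3\}$ forces one vertex to meet every cycle. A graph with both properties is treelike for all three covers, and we recover the theorem of [1].

When $H$ is a single $k$-edge, Theorem 1 gives the characterization and the gap for ordinary hypergraph Turán numbers.

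The family $\mathcal F$ must be finite, as the family of all cycles shows for $H=K_2$. There is no similar gap below $n^2$: if $F$ consists of two triangles sharing an edge, then $n^{2-o(1)}\le\mathrm{ex}(n,K_3,F)=o(n^2)$ [1].

The same method compares the number of copies with the number of edges, or with the size of a shadow. For $1\le s\le k$, let $\partial_sG$ be the family of $s$-sets contained in edges of $G$. Say that $\mathcal A$ *covers* a set family $\mathcal S$ if each member of $\mathcal S$ is contained in a member of $\mathcal A$.

**Theorem 2.** *Let $H$ have at least one edge, and let $1\le s\le k$.*

*(a) If for every $\mathcal A$ covering $\partial_sH$ some member of $\mathcal F$ is $\mathcal A$-treelike, then $\mathcal N(H,G)=O(|\partial_sG|)$ for all $\mathcal F$-free $G$.*

*(b) Otherwise there are $c,\varepsilon>0$ and $\mathcal F$-free graphs $G$, with $\mathcal N(H,G)$ arbitrarily large, such that $\mathcal N(H,G)\ge c|\partial_sG|^{1+\varepsilon}$.*

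For example, let $H$ be one edge and $s=k-1$. Then $F$-free $k$-graphs satisfy $e(G)=O(|\partial_{k-1}G|)$ if and only if $F$ is a subgraph of a tight tree. For all other $F$ the bound fails polynomially.

The upper bounds use Füredi's delta-system method [7], with which he proved a similar covering criterion for set systems with prescribed intersection sizes. The main difficulty is in the lower bounds, because the members of $\mathcal A$ may overlap arbitrarily. We prove the following extension of the large-girth theorem. Put
$$M=M(r,N)=(8r)^{N^{r-1}}.$$

**Theorem 3.** *Let $\mathcal A$ consist of $r\ge1$ proper subsets of $V(H)$, let $N\ge3$, and let $q$ be a prime power. There are a graph $X$, whose vertices have types in $V(H)$, and a set $\Phi$ of type-preserving embeddings $H\to X$ whose images have union $X$, such that:*

*(i) $q\le|\Phi|\le q^M$;*

*(ii) for all $\varphi\in\Phi$ and $A\in\mathcal A$, at least $q$ members of $\Phi$ agree with $\varphi$ on $A$;*

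*(iii) every subgraph of $X$ with at most $N$ vertices has a type-preserving embedding into an $(H,\mathcal A)$-tree.*

The construction also gives the following.

**Corollary 4.** *For $r\ge2$, $N\ge3$ and every prime power $q$, there is a pure $(r-1)$-dimensional flag complex with at most $q^M$ facets and no induced cycle of length $4,\dots,N$, in which every face of codimension one lies in exactly $q$ facets.*

Finite complexes and groups with this kind of local acyclicity were constructed by Januszkiewicz and Świątkowski [11] and by Otto [13]. Their groups could be used in our argument to prove superlinearity, but their iterated constructions do not give a bound polynomial in $q$. Bárány, Gottlob and Otto [2] constructed hypergraph covers of polynomial size that are locally acyclic only after applying a homomorphism, which does not suffice to exclude subgraphs. The new point is that true local acyclicity is possible at polynomial size. This is what gives the gap.

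### Two observations

The copies of $v$ in $H_s$ and $H_t$ coincide exactly when $v$ belongs to every label on the $s$–$t$ path in $T$. We will use two consequences.

**(T1)** Allowing intersections of one or more members of $\mathcal A$ as labels does not change the class of $\mathcal A$-treelike graphs, even if types must be preserved. Indeed, an edge labelled $A_1\cap\dots\cap A_j$ can be replaced by a path labelled $A_1,\dots,A_j$.

**(T2)** Adding isolated vertices to an $\mathcal A$-treelike graph leaves it $\mathcal A$-treelike. Indeed, labels are proper subsets, so attaching another copy of $H$ always adds a vertex.

## 2. Small groups without short coset cycles

**Theorem 5.** *Let $r\ge1$, $N\ge3$, and let $q$ be a prime power. There is a group $\Gamma$ of order at most $q^M$, with endomorphisms $\rho_\alpha$ and subgroups $\Gamma_\alpha=\rho_\alpha(\Gamma)$ for $\alpha\subseteq[r]$, such that the following hold.*

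*(G1) $\rho_\alpha\rho_\beta=\rho_{\alpha\cap\beta}$ and $\Gamma_\alpha\cap\Gamma_\beta=\Gamma_{\alpha\cap\beta}$. Also $\Gamma_\emptyset=\{1\}$, $\Gamma_{[r]}=\Gamma$, and $|\Gamma_{\{i\}}|=q$ for each $i$.*

*(G2) Let $1\le\ell\le N$ and $\alpha_0,\dots,\alpha_{\ell+1}\subseteq[r]$. If*
$$g_j\in\Gamma_{\alpha_j}\setminus\bigl(\Gamma_{\alpha_{j-1}}\Gamma_{\alpha_{j+1}}\bigr)\qquad(1\le j\le\ell),$$
*then $g_1\cdots g_\ell\ne1$.*

The elements of $\Gamma$ will be words, identified when certain sums indexed by trees agree. These sums are modelled on the Magnus expansion and on Butcher's group [3]. The arc-reversal identity below is familiar from the graph model of Lie coalgebras [14]. The key is the choice of trees.

### 2.1. The construction

A *word* is a finite sequence $w=(i_1,t_1)\cdots(i_m,t_m)$ with *colours* $i_a\in[r]$ and *weights* $t_a\in\mathbb F_q$.

A *pattern* is a finite oriented forest $P$ with a proper colouring $c:V(P)\to[r]$. Define
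$$P(w)=\sum_f\ \prod_{x\in V(P)}t_{f(x)}\ \in\mathbb F_q.$$
The sum is over all maps $f:V(P)\to[m]$, not necessarily injective, such that $i_{f(x)}=c(x)$ for each vertex $x$ and $f(x)<f(y)$ for each arc $x\to y$. The empty pattern has value $1$.

We need three identities.

**(P1)** $P(w)$ is the product of the values of the components of $P$.

**(P2)** For a concatenation of words,
$$P(w_1\cdots w_\ell)=\sum_b\ \prod_{j=1}^{\ell}P[b^{-1}(j)](w_j).$$
Here $b$ ranges over the maps $V(P)\to[\ell]$ with $b(x)\le b(y)$ for each arc $x\to y$, and $P[U]$ is the pattern induced on $U$. To see this, let $b(x)$ record which word contains position $f(x)$.

**(P3)** Let $P$ be a tree and $e$ an arc. Let $P^e$ be obtained by reversing $e$, and let $P',P''$ be the components of $P-e$. Then
$$P(w)+P^e(w)=P'(w)P''(w).$$
Indeed, the ends of $e$ have different colours, so they occupy different positions, in one of two orders.

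Call a nonempty connected pattern an **admissible tree** if
$$\text{every subtree using exactly $\kappa\ge1$ colours has at most $N^{\kappa-1}$ vertices.}$$
Admissibility is inherited by subtrees and does not depend on the orientation. An admissible tree has at most $L=N^{r-1}$ vertices. There are at most $4^{m-1}$ unlabelled trees on $m$ vertices, so the number of admissible trees up to isomorphism is at most
$$\sum_{m=1}^{L}4^{m-1}2^{m-1}r^m\le(8r)^L=M.$$

Write $w\sim w'$ if $P(w)=P(w')$ for every admissible tree $P$. By (P1) and (P2), this relation is compatible with concatenation. The classes therefore form a monoid $\Gamma$ with at most $q^M$ elements. For $g\in\Gamma$, the value $P(g)$ is well defined whenever all components of $P$ are admissible.

On a word of one colour, every tree with at least two vertices vanishes. Hence $(i,s)(i,t)\sim(i,s+t)$, and $(i,0)$ is equivalent to the empty word. Thus $\Gamma$ is a group. Every admissible tree vanishes at the identity.

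Let $\rho_\alpha$ delete the letters whose colours are outside $\alpha$. Then
$$P(\rho_\alpha w)=\begin{cases}P(w)&\text{if all colours of $P$ lie in $\alpha$,}\\0&\text{otherwise.}\end{cases}\tag{1}$$
So $\rho_\alpha$ defines an endomorphism of $\Gamma$, and $\rho_\alpha\rho_\beta=\rho_{\alpha\cap\beta}$. The image $\Gamma_\alpha$ is the fixed set of $\rho_\alpha$, which gives $\Gamma_\alpha\cap\Gamma_\beta=\Gamma_{\alpha\cap\beta}$. The $q$ elements $(i,t)$ of $\Gamma_{\{i\}}$ are distinguished by the one-vertex tree of colour $i$. This proves (G1).

### 2.2. A test for membership in $\Gamma_\beta\Gamma_\gamma$

A *$(\beta,\gamma)$-witness* is an admissible tree containing a directed path from a vertex with colour outside $\beta$ to a vertex with colour outside $\gamma$. The path may be a single vertex.

**Lemma 6.** *An element $g$ lies in $\Gamma_\beta\Gamma_\gamma$ if and only if every $(\beta,\gamma)$-witness vanishes at $g$.*

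*Proof.* Let $g=g_1g_2$ with $g_1\in\Gamma_\beta$ and $g_2\in\Gamma_\gamma$. Let $P$ be a witness whose path runs from $x$ to $y$. By (1), a nonzero term of (P2) must have $b(x)=2$ and $b(y)=1$. This contradicts $b(x)\le b(y)$, so $P(g)=0$.

Conversely, suppose that every witness vanishes at $g$. Put
$$g'=\rho_\beta(g)\,\rho_{\beta\cap\gamma}(g)^{-1}\rho_\gamma(g)\in\Gamma_\beta\Gamma_\gamma .$$
By (G1), $\rho_\beta(g')=\rho_\beta(g)$ and $\rho_\gamma(g')=\rho_\gamma(g)$. We prove $P(g)=P(g')$ for every admissible tree $P$, by induction on its order. This will give $g=g'$.

If all colours of $P$ lie in $\beta$, or all lie in $\gamma$, the equality follows from (1). Otherwise choose vertices $x,y$, possibly equal, with $c(x)\notin\beta$ and $c(y)\notin\gamma$. By (P3) and the induction hypothesis, reversing an arc only changes the sign of $P(g)-P(g')$. We may therefore assume that the path from $x$ to $y$ is directed. Then $P$ is a witness, so $P(g)=0$ by assumption and $P(g')=0$ by the first paragraph. ∎

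### 2.3. Proof of (G2)

By Lemma 6, for each $j$ there is an $(\alpha_{j-1},\alpha_{j+1})$-witness $P_j$ with $P_j(g_j)\ne0$. Choose one with as few vertices as possible. Let $Q_j$ be a witnessing path in it, from $x_j$ to $y_j$. Since $g_j\in\Gamma_{\alpha_j}$, all colours of $P_j$ lie in $\alpha_j$, by (1). In particular,
$$c(x_j)\in\alpha_j\setminus\alpha_{j-1},\qquad c(y_j)\in\alpha_j\setminus\alpha_{j+1}.\tag{2}$$

Form a tree $P$ from disjoint copies of $P_1,\dots,P_\ell$ by adding the arcs $y_j\to x_{j+1}$ for $1\le j<\ell$. By (2), its colouring is proper.

*Claim 1: $P$ is admissible.* Let $S$ be a subtree using $\kappa$ colours. If $S$ lies in one $P_j$, it has at most $N^{\kappa-1}$ vertices.

Otherwise, consider any $P_j$ that meets $S$. Then $S$ contains an added arc with one end in $P_j$. The other end is $y_{j-1}$ or $x_{j+1}$, and its colour is outside $\alpha_j$ by (2). So the subtree $S\cap P_j$ uses at most $\kappa-1$ colours, and has at most $N^{\kappa-2}$ vertices. Summing over $j$ gives $|V(S)|\le\ell N^{\kappa-2}\le N^{\kappa-1}$.

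*Claim 2: $P(g_1\cdots g_\ell)=\prod_jP_j(g_j)$.* Consider a map $b$ giving a nonzero term in (P2). By (1), every vertex of $b^{-1}(j)$ has its colour in $\alpha_j$.

We have $b(x_1)\ge1$. Suppose $b(x_j)\ge j$ and $j<\ell$. There is a directed path from $x_j$ to $x_{j+1}$, so $b(x_{j+1})\ge j$. Equality is impossible because $c(x_{j+1})\notin\alpha_j$. By induction, $b(x_j)\ge j$ for all $j$. The same argument, run backwards from $b(y_\ell)\le\ell$, gives $b(y_j)\le j$. Hence $b$ equals $j$ on all of $Q_j$.

In particular, the two ends of each added arc have different values of $b$. The component of $P[b^{-1}(j)]$ containing $Q_j$ is therefore a subtree of $P_j$. It is an $(\alpha_{j-1},\alpha_{j+1})$-witness, and by (P1) it does not vanish at $g_j$. By minimality it is all of $P_j$. So the only nonzero term is the one in which $b=j$ on $P_j$ for every $j$. This proves Claim 2.

Thus an admissible tree is nonzero at $g_1\cdots g_\ell$, and this product is not the identity. Theorem 5 follows. ∎

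## 3. Locally treelike graphs

A *standard coset* is a left coset $g\Gamma_\alpha$. By (G1), a nonempty intersection of standard cosets is a standard coset. The passage from coset cycles to chordality in the next lemma follows Otto [13].

**Lemma 7.** *(a) Every finite family of pairwise intersecting standard cosets has a common element.*

*(b) The intersection graph of any list of at most $N$ standard cosets is chordal.*

*Proof.* Let $3\le\ell\le N$. For $j\in\mathbb Z/\ell\mathbb Z$, let $C_j$ be a left coset of $\Gamma_{\alpha_j}$, and suppose that $C_j\cap C_{j+1}\neq\emptyset$ for all $j$. We claim that
$$C_{j-1}\cap C_j\cap C_{j+1}\ne\emptyset\quad\text{for some }j.\tag{3}$$

Choose $u_j\in C_j\cap C_{j+1}$, and put $g_j=u_{j-1}^{-1}u_j\in\Gamma_{\alpha_j}$. Then $g_1\cdots g_\ell=1$. By (G2), some $g_j$ equals $aa'$ with $a\in\Gamma_{\alpha_{j-1}}$ and $a'\in\Gamma_{\alpha_{j+1}}$. Applying $\rho_{\alpha_j}$, we may assume that $a$ and $a'$ also lie in $\Gamma_{\alpha_j}$. The element $u_{j-1}a=u_j(a')^{-1}$ then lies in all three cosets, proving (3).

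For $\ell\ge4$, (3) gives a chord, which proves (b). For $\ell=3$, it proves (a) for three cosets. For a larger pairwise intersecting family, replace two members by their intersection. The new family is pairwise intersecting by the case of three cosets, so (a) follows by induction. ∎

We use the standard clique-tree theorem [8]. For every chordal graph $D$, there are a tree $T$ and cliques $B_t$, $t\in V(T)$, with the following properties. Every clique of $D$ is contained in some $B_t$, and for each vertex $u$ the nodes $t$ with $u\in B_t$ form a subtree of $T$.

**Proof of Theorem 3.** Write $\mathcal A=\{A_1,\dots,A_r\}$, and put $\alpha(v)=\{i:v\in A_i\}$ for $v\in V(H)$. Take $\Gamma$ from Theorem 5.

The vertices of $X$ of type $v$ are the pairs $(v,C)$, where $C$ is a left coset of $\Gamma_{\alpha(v)}$. For $g\in\Gamma$, define
$$\varphi_g(v)=(v,\,g\Gamma_{\alpha(v)}).$$
The edges of $X$ are the sets $\varphi_g(e)$ with $g\in\Gamma$ and $e\in E(H)$. Let $\Phi=\{\varphi_g:g\in\Gamma\}$.

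Let $g\ne g'$. By (G1), there is a smallest set $\sigma$ with $g^{-1}g'\in\Gamma_\sigma$, and it is nonempty. We have $\varphi_g(v)=\varphi_{g'}(v)$ exactly when $\sigma\subseteq\alpha(v)$. Therefore
$$\{v:\varphi_g(v)=\varphi_{g'}(v)\}=\bigcap_{i\in\sigma}A_i.\tag{4}$$
This set is proper, so the embeddings $\varphi_g$ are distinct, and (i) follows. The $q$ embeddings $\varphi_{ga}$ with $a\in\Gamma_{\{i\}}$ agree on $A_i$, which gives (ii).

For (iii), let $U\subseteq V(X)$ have at most $N$ vertices. Join two members of $U$ when their cosets intersect, and call the resulting graph $D$. It is chordal by Lemma 7(b), so it has a clique tree $(T,(B_t))$.

By Lemma 7(a), choose an element $g_t$ common to all cosets in $B_t$. Then $B_t\subseteq\varphi_{g_t}(V(H))$. If adjacent nodes have the same chosen element, merge them and take the union of their cliques. We may thus assume that $g_s\ne g_t$ for each edge $st$.

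Label $st$ by $\{v:\varphi_{g_s}(v)=\varphi_{g_t}(v)\}$. By (4), each label is an intersection of members of $\mathcal A$. Let $Y$ be the graph obtained by gluing copies $H_t$ along these labels. By (T1), it suffices to embed $X[U]$ into $Y$, preserving types.

Send a vertex $u\in U$ of type $v$ to the copy of $v$ in $H_t$, for any $t$ with $u\in B_t$.

* This is well defined. The relevant nodes form a subtree, and every label within that subtree contains $v$.
* It is injective. The maps $\varphi_{g_t}$ combine into a map $V(Y)\to V(X)$ that sends the image of $u$ back to $u$.
* It preserves edges. An edge $\varphi_g(e)$ of $X[U]$ is a clique of $D$, so it lies in some $B_t$. It is sent to the copy of $e$ in $H_t$.

This proves (iii). ∎

**Proof of Corollary 4.** Use the construction with $k=2$, $H=K_r$ and $A_i=[r]\setminus\{i\}$. Two distinct vertices of $X$ are adjacent exactly when their cosets intersect. Take the clique complex of $X$.

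By Lemma 7(a), its facets correspond to the elements of $\Gamma$. The facets containing a given codimension-one face with no vertex of type $i$ form a coset of $\Gamma_{\{i\}}$, so there are $q$ of them. Lemma 7(b) excludes induced cycles of length $4,\dots,N$. ∎

## 4. The lower bounds

**Proof of Theorem 1(b).** Let $\mathcal A$ be a cover for which no member of $\mathcal F$ is $\mathcal A$-treelike. Passing to a subcover, we may assume that $r=|\mathcal A|\le h$. Let $M=M(r,N)$, so that $1/M\ge\varepsilon$.

For large $n$, choose a power of two $q$ with
$$\tfrac12(n/h)^{1/M}<q\le(n/h)^{1/M},$$
and take $X,\Phi$ from Theorem 3. Since $\mathcal A$ is a cover, (ii) shows that every vertex of $X$ lies in the images of at least $q$ members of $\Phi$. Hence
$$|V(X)|\le h|\Phi|/q\le n.$$

Let $K=\bigcap_{A\in\mathcal A}A$. Both $X$ and every $(H,\mathcal A)$-tree have exactly one vertex of each type in $K$. Take $p=\lfloor n/|V(X)|\rfloor$ copies of $X$, and for each $v\in K$ identify their vertices of type $v$. Add isolated vertices to obtain an $n$-vertex graph $G$.

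Every subgraph of $G$ with at most $N$ vertices is $\mathcal A$-treelike. Indeed, embed its part in each copy of $X$ into an $(H,\mathcal A)$-tree by (iii). Join the underlying trees by edges labelled $K$, and apply (T1) and (T2). Thus $G$ is $\mathcal F$-free.

Distinct members of $\Phi$ have distinct vertex images, since they preserve types. Each image contains a vertex whose type is outside $K$. Therefore
$$\mathcal N(H,G)\ge p|\Phi|\ge\frac{n|\Phi|}{2|V(X)|}\ge\frac{nq}{2h}=\Omega(n^{1+1/M}).\qquad∎$$

**Proof of Theorem 2(b).** Let $\mathcal A$ cover $\partial_sH$, with no member of $\mathcal F$ being $\mathcal A$-treelike. Apply Theorem 3 with $N\ge3$ at least the order of every member of $\mathcal F$. Then $X$ is $\mathcal F$-free.

Every member of $\partial_sX$ has the form $\varphi(S)$ with $\varphi\in\Phi$ and $S\in\partial_sH$. By (ii), it has at least $q$ such representations. Hence
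$$|\partial_sX|\le|\partial_sH|\,|\Phi|/q\le|\partial_sH|\,|\Phi|^{1-1/M}.$$
Since $\mathcal N(H,X)\ge|\Phi|\ge q$, the result follows with $\varepsilon=1/M$ by letting $q\to\infty$. ∎

## 5. The upper bounds

We use the Erdős–Rado sunflower lemma [6]: any family of more than $h!(t-1)^h$ sets of size $h$ contains $t$ sets whose pairwise intersections are all equal. The next proof is a form of Füredi's argument [7].

**Proposition 8.** *Let $\mathcal S$ be a nonempty family of subsets of $V(H)$. Suppose that for every $\mathcal A$ covering $\mathcal S$ some member of $\mathcal F$ is $\mathcal A$-treelike. Let $\pi(G)$ be the number of sets $\varphi(S)$, where $S\in\mathcal S$ and $\varphi$ is an embedding of $H$ into $G$. Then $\mathcal N(H,G)=O(\pi(G))$ for all $\mathcal F$-free $G$.*

*Proof.* There are finitely many families $\mathcal A$ covering $\mathcal S$. For each, fix an $(H,\mathcal A)$-tree $Y_{\mathcal A}$ containing a member of $\mathcal F$. Choose $t\ge2$ larger than the order of every $Y_{\mathcal A}$.

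Assign the vertices of $G$ independently and uniformly at random to classes $V_v$, $v\in V(H)$. For some assignment, the set $E$ of embeddings with $\varphi(v)\in V_v$ for all $v$ has size at least $h^{-h}\mathcal N(H,G)$.

For a proper subset $A\subset V(H)$, an *$A$-sunflower* is a set of $t$ members of $E$ which agree on $A$ and differ pairwise at every vertex outside $A$.

Fix $\mathcal A$ covering $\mathcal S$. We claim that every nonempty $E'\subseteq E$ has a member which, for some $A\in\mathcal A$, belongs to no $A$-sunflower in $E'$.

Suppose not. We embed $Y_{\mathcal A}$ one copy of $H$ at a time, using members of $E'$. To attach a new copy along $A$ to a copy already embedded by $\varphi$, take an $A$-sunflower in $E'$ containing $\varphi$. Fewer than $t$ vertices have been used, so one of its members maps $V(H)\setminus A$ to unused vertices. Use that member. In the end $G$ contains $Y_{\mathcal A}$, a contradiction.

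By the claim, we can remove the members of $E$ one at a time, colouring each by a set $A\in\mathcal A$ for which it lies in no remaining $A$-sunflower. No $A$-sunflower is then entirely of colour $A$, as one sees by considering its first removed member.

Do this for every $\mathcal A$ covering $\mathcal S$. There is a set $E^*\subseteq E$ that is monochromatic in all these colourings and has $|E^*|\ge|E|/C_0$, where $C_0$ depends only on $h$. Let $\mathcal A^*$ consist of the proper sets $A$ for which $E^*$ contains an $A$-sunflower.

If $\mathcal A^*$ covered $\mathcal S$, then in the colouring for $\mathcal A^*$ all of $E^*$ would have one colour $A\in\mathcal A^*$. This would give an $A$-sunflower of colour $A$. So some $S\in\mathcal S$ is contained in no member of $\mathcal A^*$.

Consider the members of $E^*$ with a given image of $S$. A sunflower of $t$ sets among their vertex images would be an $A$-sunflower for some proper $A\supseteq S$, which is impossible. So there are at most $h!(t-1)^h$ such members. It follows that
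$$\mathcal N(H,G)\le h^hC_0\,h!(t-1)^h\,\pi(G).\qquad∎$$

Taking $\mathcal S=\partial_sH$ proves Theorem 2(a). Taking $\mathcal S$ to be the family of singletons gives $\mathrm{ex}(n,H,\mathcal F)=O(n)$ in Theorem 1(a).

## 6. Existence of the limit

The next proposition completes Theorem 1(a). If all forbidden graphs are connected, one can simply take disjoint unions. In general, we must glue along a bounded set of vertices.

**Proposition 9.** *If $\mathrm{ex}(n,H,\mathcal F)=O(n)$, then $\mathrm{ex}(n,H,\mathcal F)/n$ converges.*

*Proof.* Let $\mathrm{ex}(n,H,\mathcal F)\le Cn$ for all $n$, with $C\ge1$, and let $c$ be the upper limit of the ratio. Let $N$ bound the orders of the members of $\mathcal F$. Fix $\eta>0$.

A *template* over a set $Z$ is a triple $(J,R,\psi)$. Here $J$ is a graph on $[j]$ for some $j\le N$, the set $R$ is a proper subset of $[j]$, and $\psi:R\to Z$ is injective. A *realization* of it, in a graph whose vertex set contains $Z$, is an embedding of $J$ that extends $\psi$ and maps all other vertices outside $Z$.

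Let $b(z)$ be $N^2$ times the number of templates over a set of size $z$. Define
$$z_0=0,\qquad z_{i+1}=z_i+b(z_i),\qquad I=\lceil hC/\eta\rceil.$$
Choose an $\mathcal F$-free graph $G$ on $n$ vertices with at least $(c-\eta)n$ copies of $H$, where $n\ge z_I+N$ and $z_I^h\le\eta n$.

Order the vertices of $G$ by the number of copies of $H$ containing them, largest first. These numbers sum to at most $hCn$. So for some $i<I$, the numbers in positions $z_i+1,\dots,z_{i+1}$ sum to at most $\eta n$. Let $Z$ consist of the first $z_i$ vertices. Deleting any $b(z_i)$ vertices outside $Z$ destroys at most $\eta n$ copies of $H$.

Now repeat the following step for as long as possible. Suppose a template over $Z$ has a realization, but does not have $N$ realizations that are pairwise disjoint outside $Z$. Take a maximal collection of realizations that are pairwise disjoint outside $Z$, and delete their vertices outside $Z$.

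Each step deletes at most $N^2$ vertices and permanently destroys all realizations of one template. So at most $b(z_i)$ vertices are deleted in total. The remaining graph $G'$ has at least $N$ vertices. It has at least $(c-3\eta)n$ copies of $H$ that are not contained in $Z$.

Let $G_p$ consist of $p$ copies of $G'$ glued along $Z$. We claim that $G_p$ is $\mathcal F$-free. Suppose that it contains some $F\in\mathcal F$. For each copy of $G'$ that meets $F$ outside $Z$, the part of $F$ in that copy realizes a template. This template has $N$ realizations in $G'$ that are pairwise disjoint outside $Z$. Since $|V(F)|\le N$, we can greedily re-embed all these parts in a single $G'$, fixing their vertices in $Z$ and keeping them disjoint outside $Z$. This embeds $F$ in $G'$, a contradiction.

As $G_p$ has at least $N$ vertices, adding isolated vertices keeps it $\mathcal F$-free. Thus for every $n'\ge n$,
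$$\mathrm{ex}(n',H,\mathcal F)\ge\lfloor n'/n\rfloor(c-3\eta)n.$$
The lower limit of the ratio is therefore at least $c-3\eta$. Since $\eta$ was arbitrary, the ratio converges. ∎

## 7. Deciding the criterion

There are finitely many covers, so it suffices to decide whether a given graph $F$ is $\mathcal A$-treelike. Put $m=|V(F)|+|E(F)|$.

Suppose that $F$ lies in an $(H,\mathcal A)$-tree with underlying tree $T$. For each vertex and each edge of $F$, mark a node whose copy of $H$ contains it. Pass to the smallest subtree containing the marked nodes. Suppress its unmarked nodes of degree two, labelling each resulting edge by the intersection of the labels it replaces.

The identifications among the remaining copies of $H$ are unchanged, so their union still contains $F$. All nodes of degree at most two are marked, so the new tree has at most $2m$ nodes.

Together with (T1), this shows that $F$ is $\mathcal A$-treelike exactly when it lies in a graph glued along a tree with at most $2m$ nodes, whose labels are intersections of members of $\mathcal A$. There are finitely many such graphs to check. This completes the proof of Theorem 1. ∎
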